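\documentclass{amsart}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}

\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{A note on trace relations and Poisson brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{Mathematics Subject Classification (2020): Primary 17B63;
Secondary 16R30, 16W25}

\begin{abstract}
We give a short proof of Crawley-Boevey's theorem that a noncommutative
Poisson structure on an algebra induces Poisson brackets on its trace
algebras. The base ring and the dimension vector are arbitrary. The main
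step is to evaluate a relation among traces on a representation over the
dual numbers.
\end{abstract}
\maketitle

A Poisson bracket on a commutative algebra is a Lie bracket which is a
derivation in each argument. If the algebra has generators $t_a$, such a
bracket is necessarily given by the classical formula
\[
\{F(t),G(t)\}=\sum_{a,b}\frac{\partial F}{\partial x_a}(t)\,
\frac{\partial G}{\partial x_b}(t)\,\{t_a,t_b\}.
\]
The difficulty in using this as a definition is that the generators may
satisfy relations.

Crawley-Boevey \cite[Theorem 2.5]{CB} (see also \cite{CB2}) proved that a
noncommutative Poisson structure on an algebra $A$ gives a Poisson bracket
on the algebra generated by the trace functions on the scheme
$\Rep(A,\alpha)$ of representations of dimension vector $\alpha$. He uses
separability to modify derivations of $A$ so that they kill the given
idempotents, and lifts them to the coordinate ring by checking its defining
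relations. He then builds the bracket from these lifts, computes that it is
skew symmetric, and obtains the Jacobi identity and the identity
$\{f,f\}=0$ by induction. Turaev \cite[Lemma 3.1]{T} uses the same lifts for
brackets with any number of arguments.

The shortest earlier argument that we know is that of Berest, Chen,
Eshmatov and Ramadoss \cite[\S3]{BCER}, written for differential graded
algebras in characteristic zero, without idempotents. They construct a
Poisson bracket on $\Sym(A/[A,A])$, and use the lifted derivations to show
that the kernel of the trace map is a Poisson ideal. For double Poisson
algebras \cite{V}, this description is already stated in \cite[\S2]{AV}.
To treat dimension vectors in this way, one would add the separability step.

In this note we prove the theorem in its full generality by taking the
displayed formula as the definition. Every derivation of $A$ deforms the
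universal representation to first order, and the traces of the deformed
representation satisfy all the old relations. This shows at once that the
formula is well defined. Thus no derivation is modified or lifted to the
coordinate ring, and no auxiliary Poisson algebra is constructed. The
idempotents cost one change of basis, and characteristic two needs no
separate treatment. The proof uses no result from the literature.

The individual devices are standard. The use of derivations as first-order
deformations of representations is familiar from Weil \cite{W} and Gabriel
\cite{Ga}, and our change of basis is the usual one between two systems of
idempotents which agree modulo a nilpotent ideal. The reduction of the
Jacobi identity to generators is well known; see \cite[Chapter 1]{LPV} and
\cite[\S5]{T}. The idea of settling well-definedness in one argument, and
passing to the other by skew symmetry, is from \cite{CB}. Our contribution
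is only the shorter route to the theorem.

\section{Conventions and Examples}
Fix a commutative ring $K$ and an associative unital $K$-algebra $A$.
Homomorphisms are unital, derivations are $K$-linear, and Lie brackets are
$K$-bilinear and alternating. Let $[A,A]$ be the $K$-span of the elements
$ab-ba$, and let $\overline a$ be the class of $a$ modulo $[A,A]$.

\begin{dfn}[{\cite[Definition 1.1]{CB}}]
A Lie bracket $\lp-,-\rp$ on $A/[A,A]$ is called a \emph{noncommutative
Poisson structure} on $A$ if every $a\in A$ admits a derivation $d_a$ of
$A$ with
\[
\lp\overline a,\overline b\rp=\overline{d_a(b)}\qquad(b\in A).
\]
In \cite{CB2} it is called an $H_0$-Poisson structure.
\end{dfn}

\begin{exa}
For commutative $A$ we have $[A,A]=0$, and the definition reduces to that
of a Poisson bracket.
\end{exa}

\begin{exa}
The necklace bracket is such a structure on the path algebra of a doubled
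quiver, and it passes to the deformed preprojective algebras; see
\cite[\S1]{CB}. Further examples come from double Poisson and double
quasi-Poisson algebras \cite{V}.
\end{exa}

\section{Trace Algebras}
Fix orthogonal idempotents $e_1,\dots,e_m\in A$ with sum $1$, and a vector
$\alpha\in\N^m$. Put $n=\alpha_1+\dots+\alpha_m$, divide $n\times n$
matrices into blocks of sizes $\alpha_1,\dots,\alpha_m$, and let $\Delta^v$
have the identity as its $v$th diagonal block and zeros elsewhere.

A point of $\Rep(A,\alpha)$ with values in a commutative $K$-algebra $S$ is
a $K$-algebra homomorphism $A\to M_n(S)$ sending each $e_v$ to $\Delta^v$.
Write $R=K[\Rep(A,\alpha)]$ for the coordinate ring, and
\[
\rho:A\to M_n(R),\qquad \rho(a)=(a_{ij}),
\]
for the universal point. Thus $R$ is the commutative $K$-algebra on the
symbols $a_{ij}$ with just the relations which make $\rho$ a point, and
every $S$-valued point is obtained from $\rho$ by applying a $K$-algebra
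homomorphism $R\to S$ to the matrix entries.

\begin{dfn}
The \emph{trace algebra} $\T(A,\alpha)$ is the $K$-subalgebra of $R$
generated by the elements $\tr_\alpha a=\tr\rho(a)$ with $a\in A$. As
$\tr_\alpha$ kills commutators, we also regard it as a map on $A/[A,A]$.
\end{dfn}

\begin{rem}
When $A$ is finitely generated over an algebraically closed field of
characteristic zero, $\T(A,\alpha)$ is the coordinate ring of the moduli
space of semisimple $A$-modules of dimension vector $\alpha$; see
\cite[Remark 2.3]{CB}. We shall not use this.
\end{rem}

Take one commuting variable $x_a$ for each $a\in A$. If $F$ is a polynomial
over $K$ in these variables, let $F(t)$ be its value at
$x_a=\tr_\alpha a$, and put
\[
F_a=\frac{\partial F}{\partial x_a}(t)\in\T(A,\alpha).
\]
Only finitely many $F_a$ are nonzero, and every element of $\T(A,\alpha)$
has the form $F(t)$.

\begin{lem}\label{relations}
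If $G(t)=0$, then $\sum_b G_b\tr_\alpha d(b)=0$ for every derivation $d$
of $A$.
\end{lem}

\begin{proof}
Let $S=R[\eps]/(\eps^2)$. Since $d$ is a derivation,
$\sigma(b)=\rho(b)+\eps\rho(d(b))$ defines a homomorphism
$\sigma:A\to M_n(S)$. The matrix $u=\sum_v\Delta^v\sigma(e_v)$ is the
identity modulo $\eps$, so it is invertible, and orthogonality gives
\[
u\,\sigma(e_v)=\Delta^v\sigma(e_v)=\Delta^v u.
\]
Hence $u\sigma u^{-1}$ is an $S$-valued point of $\Rep(A,\alpha)$. The
corresponding homomorphism $R\to S$ sends $\tr_\alpha b$ to
$\tr\sigma(b)=\tr_\alpha b+\eps\tr_\alpha d(b)$. Applying it to the
equation $G(t)=0$ gives
\[
G(t)+\eps\sum_b G_b\tr_\alpha d(b)=0.\qedhere
\]
\end{proof}

\begin{rem}
The lemma places no condition on the $d(e_v)$. By contrast, the lift
$a_{ij}\mapsto d(a)_{ij}$ used in the earlier proofs can define a
derivation of $R$ only if $\rho(d(e_v))=0$ for all $v$, because the entries
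of $\rho(e_v)$ are scalars. When $m=1$ we have $u=1$, and even the change
of basis disappears.
\end{rem}

\begin{thm}[Crawley-Boevey]
Let $A$ have a noncommutative Poisson structure $\lp-,-\rp$. For every
$\alpha\in\N^m$, the algebra $\T(A,\alpha)$ carries exactly one Poisson
bracket such that
\[
\{\tr_\alpha a,\tr_\alpha b\}=\tr_\alpha\lp\overline a,\overline b\rp
\qquad(a,b\in A).
\]
\end{thm}

\begin{proof}
The Leibniz rule forces
\[
\{F(t),G(t)\}=\sum_{a,b}F_a\,G_b\tr_\alpha\lp\overline a,\overline b\rp,
\]
which proves uniqueness. The right-hand side is $K$-bilinear in the
polynomials $F$ and $G$, and it is alternating because $\lp-,-\rp$ is. It
equals $\sum_a F_a\sum_b G_b\tr_\alpha d_a(b)$, so by
Lemma~\ref{relations} it vanishes if $G(t)=0$, and hence also if $F(t)=0$.
The formula therefore defines an alternating bracket on $\T(A,\alpha)$.
This bracket has the required values on traces, and by the product rule for
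partial derivatives each map $H_f=\{f,-\}$ is a derivation.

It remains to show that
\[
J(f,g,h)=\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}
\]
is zero. The map $J(f,g,-)=[H_f,H_g]-H_{\{f,g\}}$ is a derivation, so by
cyclic symmetry $J$ is a derivation in each of its arguments. It vanishes
on triples of traces by the Jacobi identity for $\lp-,-\rp$. Since the
traces generate $\T(A,\alpha)$, it vanishes identically.
\end{proof}

\end{document}
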